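# A short proof of global well-posedness for Moffatt's magnetic relaxation equations with finite-energy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Tan proved that Moffatt's magnetic relaxation equations on $\mathbb T^d$ have a unique global weak solution for $L^2$ data when $\gamma>d/2+1$, and for $L^{2+\varepsilon}$ data when $\gamma=d/2+1$. We give a short, elementary proof of both theorems. Even for such rough data, the particle flow solves an ordinary differential equation with a locally Lipschitz right-hand side in the space of $C^1$ maps. The Picard–Lindelöf theorem then gives both existence and uniqueness. In the borderline case we also improve the double-exponential growth bound to an exponential one.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, consider
$$
\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\qquad (-\Delta)^\gamma u=B\cdot\nabla B+\nabla P,\qquad \operatorname{div}u=\operatorname{div}B=0,
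$$
where $u$ has mean zero and $B(0)=B_0$.

We write $\nabla v=(\partial_jv^i)_{ij}$, so that $w\cdot\nabla v=(\nabla v)w$. Matrices carry the operator norm. Integrals without a domain are over $\mathbb T^d$, $\|\cdot\|_p$ is the $L^p$ norm, and $\|u\|_{\dot H^\gamma}^2=\sum_k|2\pi k|^{2\gamma}|\hat u(k)|^2$.

A *weak solution* is a pair of divergence-free fields $B\in L^\infty_{\rm loc}([0,\infty);L^2)$ and $u\in L^2_{\rm loc}([0,\infty);\dot H^\gamma)$, with $u$ of mean zero, such that for a.e. $t$
$$
\int B(t)\cdot v(t)-\int B_0\cdot v(0)=\int_0^t\!\!\int \Big[B\cdot\big(\partial_tv+(\nabla v)u\big)-u\cdot(\nabla v)B\Big] \tag{1}
$$
for all smooth $v(t,x)$, and
$$
\int \Big[u(t)\cdot(-\Delta)^\gamma w+B(t)\cdot(\nabla w)B(t)\Big]=0 \tag{2}
$$
for all smooth divergence-free $w(x)$. This is Definition 1.1 of [T], except that we do not assume the energy inequality.

**Theorem.** *Let $d\ge 2$ and assume either*

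* **(a)** $\gamma>d/2+1$ *and* $p=2$*, or*
* **(b)** $\gamma=d/2+1$ *and* $2<p<\infty$.

*For every divergence-free $B_0\in L^p(\mathbb T^d)$ there is exactly one weak solution with $B\in L^\infty_{\rm loc}([0,\infty);L^p)$. It satisfies $B\in C([0,\infty);L^p)$, $u\in C([0,\infty);C^1)$ and*
$$
\|B(t)\|_2^2+2\int_{t_0}^t\|u\|_{\dot H^\gamma}^2\,d\tau=\|B(t_0)\|_2^2\qquad(0\le t_0\le t). \tag{3}
$$
*In case (a), $\sup_t\|u(t)\|_{H^\gamma}\le C\|B_0\|_2^2$. In case (b),*
$$
\sqrt{\log(e+\|B(t)\|_p^2)}\le\sqrt{\log(e+\|B_0\|_p^2)+Ct}+C\sqrt t\,\|B_0\|_2 . \tag{4}
$$
*The constant $C$ depends only on $d,\gamma,p$.*

In case (a), uniqueness holds among all weak solutions, since the condition on $B$ is part of the definition. An appendix, not used in the proof of the Theorem, shows that the same is true in case (b).

### Previous results

The equations come from Moffatt's relaxation procedure [M]. Brenier [Br] constructed dissipative solutions for $d=2$, $\gamma=0$. Beekie, Friedlander and Vicol [BFV] proved global well-posedness in $H^s$ for $\gamma,s>d/2+1$, and asked whether finite-energy weak solutions exist. Bae, Kwon and Shin [BKS] reached $\gamma\ge d/2+1$ and $s\ge1$ for $d=2,3$.

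Cases (a) and (b) are due to Tan [T, Theorems 1.2 and 1.4]. In place of (4) he has
$$
\|B(t)\|_p^2\le(e+\|B_0\|_p^2)^{\exp(C\sqrt t\|B_0\|_2)}\,e^{Ct\exp(C\sqrt t\|B_0\|_2)}.
$$
This follows from (4), because $(\sqrt A+b)^2\le Ae^{2b}$ for $A\ge1$, $b\ge 0$.

To my knowledge, Tan's is the only previous proof for these data; see [K] for a recent account of the literature. His existence proof starts from global smooth solutions and passes to the limit with a compactness lemma, proved by renormalization and a defect estimate. His uniqueness proof is a separate argument. It uses Besov estimates for a fractional Stokes system in Lagrangian coordinates, and treats integer and non-integer $\gamma$ differently.

### What is new

The main contribution is the proof. One Lipschitz estimate (Lemma 2) gives both existence and uniqueness, in every dimension and for every $\gamma$ in the Theorem. There is no approximation of the data, no theory of smooth solutions, no compactness argument and no Littlewood–Paley theory. The bound (4) and the appendix also strengthen Tan's statement.

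The idea is as follows. We have $u=K*(B\otimes B)$ for a kernel $K$, and Cauchy's formula $B\circ X=(\nabla X)B_0$ along the flow $X$ of $u$. Together they give a closed equation for $X$, in which $B_0$ is never differentiated or composed with a map. A Lipschitz estimate for this equation in $C^1$ involves $\nabla^2K$, which may be singular at the origin. But the kernel is evaluated at $X(a)-X(b)$, and a $C^1$ perturbation of size $\delta$ moves this point by at most $\delta|a-b|$. So only $|z|\,|\nabla^2K(z)|$ must be controlled, and this can be read off the Fourier coefficients.

Solving a fluid equation as an ODE for its flow is a classical method [EM], [MB, Chapter 4]. Related arguments treat Hölder continuous stresses [CS], [C] and gradient flows on Sobolev diffeomorphism groups [BKM]. Cauchy's formula and the bound (7) below are used in [BFV] and [T], and Tan also proves uniqueness in Lagrangian variables. In case (b) we follow his idea of closing a logarithmic estimate with $\|B\|_p$, using the frequency splitting of Brezis and Gallouet [BG].

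### Textbook facts used

**Hausdorff–Young.** If $1\le r\le2$ and $1/r+1/q=1$, then taking Fourier coefficients is bounded $L^r\to\ell^q$, and summing Fourier series is bounded $\ell^r\to L^q$. Case (a) uses only the trivial case $r=1$.

**Picard–Lindelöf.** A locally Lipschitz vector field on an open subset of a Banach space has a unique maximal integral curve $[0,T_*)\to$ that set from each initial point. If $T_*<\infty$, the curve has no limit in the open set as $t\uparrow T_*$.

**Flows.** A divergence-free $u\in L^\infty_{\rm loc}([0,\infty);C^1(\mathbb T^d))$ has a unique flow $X(t,a)=a+\int_0^tu(\tau,X(\tau,a))\,d\tau$. Each $X(t)$ is a volume-preserving $C^1$ diffeomorphism with $X(t)-\mathrm{id}$ periodic. With $V(t)=\int_0^t\|\nabla u\|_\infty\,d\tau$,
$$
\nabla X(t)=I+\int_0^t(\nabla u\circ X)\nabla X\,d\tau,\qquad e^{-V(t)}\le\frac{|X(t,a)-X(t,b)|}{|a-b|}\le e^{V(t)}. \tag{5}
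$$

## 2. The kernel

Put $r=\min(p/2,2)$ and let $q$ be the conjugate exponent. In case (a), $r=1$ and $q=\infty$. In both cases $(2\gamma-2)r>d$ and $2\gamma-1>d$, so
$$
(|k|^{2-2\gamma})_{k\ne0}\in\ell^r,\qquad (|k|^{1-2\gamma})_{k\ne0}\in\ell^1 .
$$
For $\xi\ne0$ define a linear map from matrices to vectors by
$$
m(\xi)M=2\pi i\,|2\pi\xi|^{-2\gamma}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)M\xi .
$$
This symbol is smooth and homogeneous of degree $1-2\gamma$. Hence
$$
K(z)=\sum_{k\in\mathbb Z^d\setminus\{0\}}m(k)e^{2\pi ik\cdot z}
$$
is a continuous real kernel. Taking Fourier coefficients shows that, for $B\in L^2$, a field $u$ is mean-free, divergence-free and satisfies (2) if and only if
$$
u=K*(B\otimes B). \tag{6}
$$

Write $|z|_{\mathbb T}=\operatorname{dist}(z,\mathbb Z^d)$.

**Lemma 1.** *The kernel $K$ belongs to $W^{1,q}(\mathbb T^d)$ and is $C^2$ away from $\mathbb Z^d$. Moreover, $|z|_{\mathbb T}|\nabla^2K(z)|\in L^q(\mathbb T^d)$.*

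*Proof.* The Fourier coefficients of $\nabla K$ are $O(|k|^{2-2\gamma})$, so they lie in $\ell^r$ and $\nabla K\in L^q$.

Let $\chi_j(z)=e^{2\pi iz_j}-1$. Multiplying a distribution by $\chi_j$ replaces its coefficients $c(k)$ by $c(k-e_j)-c(k)$. For $k\neq0$, the coefficients of $\nabla^2K$ are the values of a smooth homogeneous function of degree $3-2\gamma$. By the mean value theorem:

* the coefficients of $\chi_j\nabla^2K$ are $O(|k|^{2-2\gamma})$, so $\chi_j\nabla^2K\in L^q$;
* the coefficients of $\chi_j^2\nabla^2K$ are $O(|k|^{1-2\gamma})$, so $\chi_j^2\nabla^2K$ is continuous.

Since $|z|_{\mathbb T}\le\sum_j|\chi_j(z)|$, both remaining claims follow. ∎

The convolution of an $L^q$ function and an $L^r$ function is continuous. So for $M\in L^r$ the field $K*M$ is $C^1$, with $\partial_l(K*M)=\partial_lK*M$ everywhere. It is divergence-free because $k\cdot m(k)=0$. In particular, if $B\in L^p$ and $u$ is given by (6), then
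$$
\|u\|_{C^1}\le C\|B\|_p^2 . \tag{7}
$$
Taking $w=e^{\epsilon\Delta}u$ in (2) and letting $\epsilon\downarrow0$ gives
$$
\|u\|_{\dot H^\gamma}^2=-\int B\cdot(\nabla u)B . \tag{8}
$$
Here the left side converges monotonically, and $\nabla w\to\nabla u$ uniformly.

## 3. The equation for the flow

Fix $B_0\in L^p$. Consider maps $X:\mathbb R^d\to\mathbb R^d$ such that $X-\mathrm{id}$ lies in the Banach space $C^1(\mathbb T^d;\mathbb R^d)$, normed by $\|f\|_\infty+\|\nabla f\|_\infty$. Set
$$
\kappa(X)=\inf_{a\ne b}\frac{|X(a)-X(b)|}{|a-b|},\qquad \mathcal O=\{X:\kappa(X)>0\}.
$$
The set $\mathcal O$ is open, since $|\kappa(X)-\kappa(Y)|\le\|\nabla X-\nabla Y\|_\infty$.

Each $X\in\mathcal O$ is injective, has closed image, and satisfies $|\det\nabla X|\ge\kappa(X)^d$. By the inverse function theorem it is a diffeomorphism of $\mathbb R^d$. It commutes with integer translations, so it is also a diffeomorphism of $\mathbb T^d$, and
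$$
|X(a)-X(b)|_{\mathbb T}\ge\kappa(X)|a-b|_{\mathbb T},\qquad \|f\circ X\|_q\le\kappa(X)^{-d/q}\|f\|_q . \tag{9}
$$

For $X\in\mathcal O$ define
$$
M_X=(\nabla X\,B_0)\otimes(\nabla X\,B_0),\qquad U_X(x)=\int K\big(x-X(b)\big)M_X(b)\,db,\qquad F(X)=U_X\circ X .
$$
After a change of variables, $U_X$ is the convolution of $K$ with an $L^r$ matrix field. So $U_X$ is $C^1$ and divergence-free, and $F(X)\in C^1(\mathbb T^d;\mathbb R^d)$. The same change of variables shows:
$$
\text{if $X$ preserves volume and } B\circ X=(\nabla X)B_0,\quad\text{then}\quad U_X=K*(B\otimes B). \tag{10}
$$

**Lemma 2.** *The map $F:\mathcal O\to C^1(\mathbb T^d;\mathbb R^d)$ is locally Lipschitz.*

*Proof.* Fix $X_*\in\mathcal O$ and work in the $C^1$ ball of radius $\kappa(X_*)/2$ about $X_*$. This ball is convex. On it, $\kappa$ is bounded below and $\|\nabla X\|_\infty$ is bounded above. In this proof, constants may depend on $X_*$ and $\|B_0\|_p$.

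For $L\in\{K,\partial_1K,\dots,\partial_dK\}$ put
$$
F_L(X)(a)=\int L\big(X(a)-X(b)\big)M_X(b)\,db .
$$
Then $F=F_K$, and $\partial_jF(X)=\sum_lF_{\partial_lK}(X)\,\partial_jX^l$ by the chain rule. It therefore suffices to show that each $F_L$ is bounded and Lipschitz from the ball into the sup norm. By Lemma 1,
$$
H(z):=|L(z)|+|z|_{\mathbb T}|\nabla L(z)|\ \text{ belongs to } L^q .
$$

Take $X_0,X_1$ in the ball and let $\delta=\|X_1-X_0\|_{C^1}$. Since $2r\le p$,
$$
\|M_{X_i}\|_r\le C,\qquad \|M_{X_1}-M_{X_0}\|_r\le C\delta .
$$
Fix $a$. For $0\le\theta\le1$ set $X_\theta=(1-\theta)X_0+\theta X_1$ and $z_\theta(b)=X_\theta(a)-X_\theta(b)$. By (9), $\|H(z_\theta)\|_{L^q(db)}\le C$ uniformly in $a$ and $\theta$. Hölder's inequality then shows that $F_L$ is bounded.

The map $X_1-X_0$ is periodic and $\delta$-Lipschitz. With (9) this gives
$$
|z_1-z_0|\le\delta|a-b|_{\mathbb T}\le C\delta\,|z_\theta|_{\mathbb T}\qquad(0\le\theta\le1).
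$$
If $a-b\notin\mathbb Z^d$, the segment $\theta\mapsto z_\theta$ avoids $\mathbb Z^d$, again by (9). Hence
$$
|L(z_1)-L(z_0)|\le\int_0^1|\nabla L(z_\theta)|\,|z_1-z_0|\,d\theta\le C\delta\int_0^1H(z_\theta)\,d\theta .
$$
Thus $\|L(z_1)-L(z_0)\|_{L^q(db)}\le C\delta$, and
$$
|F_L(X_1)(a)-F_L(X_0)(a)|\le\|L(z_1)-L(z_0)\|_q\|M_{X_1}\|_r+\|L(z_0)\|_q\|M_{X_1}-M_{X_0}\|_r\le C\delta .\qquad∎
$$

By Picard–Lindelöf, the problem
$$
\dot X=F(X),\qquad X(0)=\mathrm{id} \tag{11}
$$
has a unique maximal solution $X\in C^1([0,T_*);\mathcal O)$.

## 4. Proof of the Theorem

We first make two remarks on (1). By separability, the exceptional set of times can be chosen independently of $v$. By mollification, (1) then holds for all locally Lipschitz $v$, since the mollified fields converge locally uniformly and their derivatives converge boundedly a.e.

Next, if $u(t)\in C^1$ and $\operatorname{div}B(t)=0$, then $\int B\cdot\nabla(u\cdot v)=0$. In that case (1) is equivalent to
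$$
\int B(t)\cdot v(t)-\int B_0\cdot v(0)=\int_0^t\!\!\int \Big[B\cdot\big(\partial_tv+(\nabla v)u\big)+v\cdot(\nabla u)B\Big]. \tag{12}
$$

### Step 1. The solution of (11) gives a weak solution on $[0,T_*)$

Let $u(t)=U_{X(t)}$. Then $\partial_tX=u\circ X$ and $\partial_t\nabla X=(\nabla u\circ X)\nabla X$. Since $\operatorname{div}u=0$, Jacobi's formula gives $\det\nabla X\equiv1$. Define
$$
\beta(t)=\nabla X(t)\,B_0,\qquad B(t)=\beta(t)\circ X(t)^{-1}.
$$
Then $\beta\in C^1([0,T_*);L^p)$ and $\partial_t\beta=(\nabla u\circ X)\beta$.

By (10), the law (6) holds, and hence so does (2). The field $B$ is divergence-free, because for smooth scalar $\psi$
$$
\int B\cdot\nabla\psi=\int B_0\cdot\nabla(\psi\circ X)=0 .
$$
For smooth $v$,
$$
\int B(t)\cdot v(t)=\int\beta(t,a)\cdot v(t,X(t,a))\,da .
$$
Differentiating in $t$ and changing variables back gives (12), hence (1).

The norm $\|B(t)\|_p=\|\beta(t)\|_p$ is continuous in $t$, and the last display shows that $B$ is weakly continuous in $L^p$. As $1<p<\infty$, it follows that $B\in C([0,T_*);L^p)$. By (6), $u\in C([0,T_*);C^1)$.

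Finally, (8) gives
$$
\frac d{dt}\|B\|_2^2=\frac d{dt}\|\beta\|_2^2=2\int B\cdot(\nabla u)B=-2\|u\|_{\dot H^\gamma}^2 ,
$$
which is (3).

### Step 2. The solution is global

By (5), $\|B(t)\|_p\le e^{V(t)}\|B_0\|_p$. Suppose that $T_*<\infty$ and $V$ is bounded on $[0,T_*)$. By (7) and (5), $\dot X=u\circ X$ is then bounded in $C^1$, and $\kappa(X(t))\ge e^{-V(t)}$ is bounded below. So $X(t)$ has a limit in $\mathcal O$ as $t\uparrow T_*$, which is impossible. It therefore suffices to bound $V$ on bounded time intervals.

*Case (a).* By (7) and (3), $\|u(t)\|_{C^1}\le C\|B_0\|_2^2$. Hence $T_*=\infty$. By (8), also $\|u(t)\|_{\dot H^\gamma}^2\le C\|B_0\|_2^4$.

*Case (b).* Here $2\gamma-2=d$ and $q<\infty$. For $N\ge2$, Cauchy–Schwarz gives
$$
\sum_{|k|\le N}|k||\hat u(k)|\le C\Big(\sum_{0<|k|\le N}|k|^{-d}\Big)^{1/2}\|u\|_{\dot H^\gamma}\le C\sqrt{\log N}\,\|u\|_{\dot H^\gamma}. \tag{13}
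$$
By (6), Hölder and Hausdorff–Young,
$$
\sum_{|k|>N}|k||\hat u(k)|\le C\Big(\sum_{|k|>N}|k|^{-dr}\Big)^{1/r}\big\|\widehat{B\otimes B}\big\|_{\ell^q}\le CN^{-d/q}\|B\|_p^2 .
$$
Let $y(t)=\log(e+\|B_0\|_p^2)+2V(t)$. Then $y\ge1$, $y$ is nondecreasing, and $e+\|B(t)\|_p^2\le e^{y(t)}$. Choosing $N=2e^{qy/d}$ gives
$$
y'=2\|\nabla u\|_\infty\le C+C\sqrt y\,\|u\|_{\dot H^\gamma}.
$$
By (3), $\int_0^t\|u\|_{\dot H^\gamma}\,d\tau\le\sqrt t\,\|B_0\|_2$. Therefore
$$
y(t)\le y(0)+Ct+C\sqrt t\,\|B_0\|_2\sqrt{y(t)} .
$$
Solving this quadratic inequality gives $\sqrt{y(t)}\le\sqrt{y(0)+Ct}+C\sqrt t\,\|B_0\|_2$. This proves both $T_*=\infty$ and (4).

### Step 3. Uniqueness

Let $(B,u)$ now be any weak solution with $B\in L^\infty_{\rm loc}([0,\infty);L^p)$. By (6) and (7), $u\in L^\infty_{\rm loc}([0,\infty);C^1)$. Let $X$ be its flow. By (5), $t\mapsto X(t)$ is a continuous curve in $\mathcal O$, and $X(t)^{-1}(x)$ is locally Lipschitz in $(t,x)$. We show that $X$ solves (11).

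For a smooth vector field $\varphi$ on $\mathbb T^d$, take $v(t)=\varphi\circ X(t)^{-1}$. This field is locally Lipschitz and constant along trajectories, so $\partial_tv+(\nabla v)u=0$ a.e. With $\beta(t)=B(t)\circ X(t)$, equation (12) becomes
$$
\int(\beta(t)-B_0)\cdot\varphi=\int_0^t\!\!\int\varphi\cdot(\nabla u\circ X)\beta .
$$
Thus, in $L^2$ and for a.e. $t$,
$$
\beta(t)=B_0+\int_0^t(\nabla u\circ X)\beta\,d\tau .
$$
By (5), $(\nabla X)B_0$ solves the same linear equation, whose coefficient is bounded on bounded time intervals. Gronwall's lemma gives Cauchy's formula
$$
B(t)\circ X(t)=\nabla X(t)\,B_0\quad\text{for a.e. }t. \tag{14}
$$
By (6) and (10), $u(t)=U_{X(t)}$ for a.e. $t$. Hence $X(t)=\mathrm{id}+\int_0^tF(X(\tau))\,d\tau$. The integrand is continuous in $C^1$, so $X$ is the unique solution of (11). Now (14) determines $B$, and (6) determines $u$. This completes the proof of the Theorem. ∎

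## Appendix. Unconditional uniqueness in the borderline case

This complement removes the condition $B\in L^\infty_{\rm loc}L^p$ from the uniqueness statement in case (b).

**Proposition.** *In case (b), every weak solution has $B\in L^\infty_{\rm loc}([0,\infty);L^s)$ for $2<s<p$. By the Theorem with $s$ in place of $p$, it is therefore the solution constructed above.*

*Proof.* Fix $T$ and a time $t\le T$ that is not exceptional for (1). Constants may depend on $T$, $s$ and the solution, but not on $t$ or $n$. For $n\ge2$, let $u_n$ be the projection of $u$ onto frequencies $|k|\le n$. By (6), $u_n$ and all its spatial derivatives are bounded on $[0,T]$. Let $X_n$ be its flow. By (13) and Cauchy–Schwarz,
$$
\int_0^T\|\nabla u_n\|_\infty\,d\tau\le C\sqrt{\log n},\qquad \int_0^T\|u-u_n\|_\infty\,d\tau\le \frac Cn .
$$

Given a smooth field $\varphi$, put $\Phi(\tau)=X_n(t)\circ X_n(\tau)^{-1}$ and $v=(\nabla\Phi)^{\mathsf T}(\varphi\circ\Phi)$. Then
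$$
\omega:=\nabla v-(\nabla v)^{\mathsf T}=(\nabla\Phi)^{\mathsf T}\big[(\nabla\varphi-(\nabla\varphi)^{\mathsf T})\circ\Phi\big]\nabla\Phi ,
$$
so $|\omega|\le C_\varphi e^{C\sqrt{\log n}}$ by (5). Differentiating $\partial_\tau\Phi+(\nabla\Phi)u_n=0$ gives $\partial_\tau v+(\nabla v)u_n+(\nabla u_n)^{\mathsf T}v=0$. Equivalently,
$$
\partial_\tau v+\omega u_n=-\nabla(u_n\cdot v).
$$
The integrand in (1) is $B\cdot(\partial_\tau v+\omega u)$. Since $\operatorname{div}B=0$, we obtain
$$
\int B(t)\cdot\varphi-\int(\nabla X_n(t)B_0)\cdot(\varphi\circ X_n(t))=\int_0^t\!\!\int B\cdot\omega(u-u_n)=O\big(n^{-1}e^{C\sqrt{\log n}}\big)\to0 .
$$
By Hölder's inequality and duality,
$$
\|B(t)\|_s\le\|B_0\|_p\,\sup_n\|\nabla X_n(t)\|_\lambda,\qquad \frac1\lambda=\frac1s-\frac1p .
$$

It remains to bound the supremum. By (5) and Gronwall's lemma, $|\nabla X_n(t)|\le e^{G_n}$, where $G_n=\int_0^T|\nabla u_n|\circ X_n\,d\tau$. For integers $j\ge3$, Hausdorff–Young and Hölder give
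$$
\|\nabla u_n\|_j\le C\Big(\sum_{k\ne0}|k|^{-dj/(j-2)}\Big)^{\frac12-\frac1j}\|u\|_{\dot H^\gamma}\le C\sqrt j\,\|u\|_{\dot H^\gamma}.
$$
Since $X_n$ preserves volume, $\|G_n\|_j\le C\sqrt j$ for all $j\ge1$. Therefore
$$
\|\nabla X_n(t)\|_\lambda^\lambda\le\int e^{\lambda G_n}\le1+\sum_{j\ge1}\frac{(C\lambda\sqrt j)^j}{j!}<\infty ,
$$
uniformly in $n$ and $t\le T$. ∎
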